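# Hörmander's theorem for coin tosses: local limit theorems and Edgeworth expansions for diffusion approximations with arbitrary noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known local limit theorems for difference approximations of general diffusions assume that the noise has an absolutely continuous component. We remove this assumption. Under Hörmander's condition, every centred noise with identity covariance gives a truncated local limit theorem down to scale $n^{-1/2+\delta}$. If the Lie brackets span *without the help of the vector fields themselves*, the theorem holds at every polynomial scale $n^{-K}$, even for coin tosses. If the noise also has all moments, no truncation is needed and the probabilities of convex sets have Edgeworth expansions of all orders. No Cramér, Diophantine or non-lattice condition is assumed. For analytic hypoelliptic diffusions, the bracket condition is necessary and sufficient for all schemes to pass below the scale $n^{-1/2}$.

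## 1. Introduction

### 1.1 Previous results

Consider the diffusion
$$dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0=x_0\in\mathbb R^d,$$
and its Euler scheme $X_{k+1}=X_k+\varepsilon\sigma(X_k)\xi_{k+1}+\varepsilon^2b(X_k)$, where $\varepsilon=\sqrt{T/n}$ and the $\xi_k$ are i.i.d. On how fine a scale does the law of $X_n$ look like the density of $Y_T$?

- For Gaussian noise, Bally and Talay [BT] expanded the error for bounded measurable test functions under a uniform Hörmander condition.
- For noise with a smooth density, Konakov and Mammen [KM1, KM2] proved local limit theorems and Edgeworth expansions in the elliptic case. A degenerate class is treated in [KMM].
- Kulik [Ku] required only that the law of $\xi$ dominate a multiple of Lebesgue measure on a ball. In the elliptic case he proved a *truncated* local limit theorem, valid after an event of small probability is discarded. He left open the Hörmander case and the rate.
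- Under the same noise condition, Bally and Rey [BR] obtained rates in total variation. Rey [Re] extended these to a Hörmander condition at the starting point.

In all these works the smoothing comes from the absolutely continuous part of the noise. This excludes the discrete noises of simplified Euler schemes, trees and cubature methods.

For singular noise there are expansions for smooth test functions [TT]. These hold for simple random walk too, so they cannot see below the scale $n^{-1/2}$. Finer results use special structure, as for recombining trees [Wa] or random walks on nilpotent groups [DH, Ho, BB]. To my knowledge, no result below the scale $n^{-1/2}$ was known for general coefficients and discrete noise, even in dimension one.

### 1.2 Setting

Fix $T>0$ and put $\varepsilon=\sqrt{T/n}$. Let $\omega_1,\omega_2,\dots$ be i.i.d. samples from a probability space $(\Omega,\nu)$. A *scheme* is a chain $X_0=x_0$, $X_{k+1}=\Phi_{\omega_{k+1}}(X_k)$, where
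$$\Phi_\omega(x)=x+\varepsilon\sigma(x)\xi(\omega)+\varepsilon^2R(\varepsilon,x,\omega)$$
and the following conditions hold.

1. The map $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ is smooth, and its derivatives of each order $\ge1$ are bounded.
2. $E\xi=0$ and $E\xi\xi^{\mathsf T}=I$. There is a random variable $Z\ge\max(1,|\xi|)$ with $EZ^2<\infty$.
3. $R$ is measurable and $ER(0,x,\cdot)=b(x)$. For $0\le\varepsilon\le1/Z(\omega)$, it is smooth in $(\varepsilon,x)$ and
$$|\partial_\varepsilon^jR|\le C_jZ^{2+j}(1+|x|),\qquad|\partial_\varepsilon^j\partial_x^\alpha R|\le C_{j,\alpha}Z^{2+j}\quad(\alpha\ne0).$$

The Euler scheme is the case $R=b$, $Z=1+|\xi|$. For coefficients in $C_b^\infty$, the class also contains simplified weak Taylor schemes and cubature on Wiener space.

Let $V_1,\dots,V_m$ be the columns of $\sigma$, and let $V_0=b-\frac12\sum_iDV_i\,V_i$. Write $[V,V']=DV'\,V-DV\,V'$. Let $\mathfrak g$ be the real Lie algebra generated by $V_0,\dots,V_m$. We consider two conditions.

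> **(H)** The fields $V_1,\dots,V_m$ together with $[\mathfrak g,\mathfrak g]$ span $\mathbb R^d$ at $x_0$.
>
> **(B)** $[\mathfrak g,\mathfrak g]$ alone spans $\mathbb R^d$ at $x_0$.

Condition (H) is the usual weak Hörmander condition. Under it, $Y_T$ has a smooth density $p$. Call an exponent $K>0$ **admissible** if either (B) holds, or (H) holds and $K<1/2$.

To discard very large steps, put
$$\eta_n=\max\big\{\varepsilon^{1/2},\,E[Z^2;Z>\varepsilon^{-1/2}]^{1/4}\big\},\qquad G_n=\{\varepsilon Z(\omega_k)\le\eta_n\text{ for all }k\le n\}.$$
Then $\eta_n\to0$ and $P(G_n^c)\le T\eta_n^2\to0$. If $Z$ has all moments, then $P(G_n^c)=O(n^{-\infty})$, meaning $O(n^{-N})$ for every $N$. If $Z$ is bounded, nothing is discarded for large $n$.

### 1.3 Results

**Theorem 1 (Fourier decay).** *For every admissible $K$ and every $N$ there is $C$ such that*
$$\big|E[e^{i\lambda\cdot X_n};G_n]\big|\le C(1+|\lambda|)^{-N}\qquad\text{for all }n\text{ and all }|\lambda|\le n^K.$$

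**Theorem 2 (local limit theorem).** *Let $K$ be admissible, let $n^{-K}\le r_n\to0$, and let $A$ be a bounded Borel set whose boundary has Lebesgue measure zero. Then*
$$\sup_{y\in\mathbb R^d}\Big|r_n^{-d}P(X_n\in y+r_nA,\ G_n)-|A|\,p(y)\Big|\to0 .$$
*If $Z$ has all moments, $G_n$ may be omitted.*

**Theorem 3 (Edgeworth expansion).** *Suppose that $Z$ has all moments.*

*(a) Under (B), there are Schwartz functions $p_0=p,p_1,p_2,\dots$ such that, for every $N$,*
$$\sup_{A\text{ convex}}\Big|P(X_n\in A)-\sum_{j<N}\varepsilon^j\int_Ap_j\Big|\le C_N\varepsilon^N .$$
*More generally, for all $N,K$ and all Borel $f$ with $|f|\le1$,*
$$\Big|Ef(X_n)-\sum_{j<N}\varepsilon^j\!\int fp_j\Big|\le C_{N,K}\Big(\varepsilon^N+\int\frac{\operatorname{osc}_f(y,n^{-K})}{(1+|y|)^{d+1}}\,dy\Big),$$
*where $\operatorname{osc}_f(y,r)$ is the oscillation of $f$ on the open ball of radius $r$ about $y$.*

*(b) Under (H), $\sup_{A\text{ convex}}|P(X_n\in A)-P(Y_T\in A)|=O(n^{-K})$ for every $K<1/2$.*

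Thus, under (B), a scheme has the same weak order for indicators of convex sets as for smooth functions. For the Euler scheme with symmetric noise the odd terms vanish. Coin tosses then give an error $O(1/n)$, with a full expansion in powers of $1/n$ and no oscillating lattice terms. Total variation convergence is of course impossible for such noise.

The next theorem identifies the only obstruction. A *Brownian factor* is a smooth function $\psi$ near $x_0$ such that $d\psi(x_0)\ne0$ and $V_0\psi,\dots,V_m\psi$ are constant. In that case $\psi(Y_t)$ is locally a Brownian motion with constant drift and variance.

**Theorem 4 (sharpness).** *Suppose that $b,\sigma$ are real analytic near $x_0$ and satisfy (H). The following are equivalent.*

1. *Condition (B) holds.*
2. *There is no Brownian factor.*
3. *For every $T$ and every scheme for $(b,\sigma)$ with finite $\Omega$, there are radii $0<r_n=o(n^{-1/2})$ with $\sup_yP(|X_n-y|\le r_n)=O(r_n^d)$.*

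So either some finitely supported scheme cannot pass the scale $n^{-1/2}$, or all schemes resolve every polynomial scale.

### 1.4 Examples

Condition (B) is generic, even for $m=1$. Indeed, if $V_1(x_0)\ne0$, the vectors $(\operatorname{ad}V_1)^kV_0(x_0)$, $1\le k\le d$, can be prescribed freely through the Taylor coefficients of $b$.

- **Dimension one.** Let $d=m=1$ and $\sigma(x_0)\neq0$. Straightening $V_1$ shows that (B) holds exactly when some derivative of positive order of $b/\sigma-\sigma'/2$ is nonzero at $x_0$.
- **Kinetic Langevin dynamics.** For $dq=v\,dt$, $dv=-(\nabla U(q)+cv)\,dt+dW$, condition (B) holds whenever $\nabla^2U(q_0)$ is invertible.
- **Asian options.** Let $X_0=0$ and $X_{k+1}=e^{a\varepsilon\xi_{k+1}+c\varepsilon^2}(X_k+\varepsilon^2)$, with $\xi=\pm1$ and $a\ne0$. By time reversal, $X_n/T$ has the law of the arithmetic average of the price in a binomial tree. Here $[V_0,V_1]=a$, so its distribution function has a complete expansion, although the price itself lives on a geometric lattice.

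The truncation cannot be omitted in general. Take the Euler scheme with $T=1$, $\sigma(x)=x$, $b=1$, and let $\xi$ have an atom of mass $cj^{-3}$ at $-\sqrt j$ for each $j$. Then (B) holds, but $P(X_n=1/n)\ge cn^{-3}$.

### 1.5 Method

If Theorem 1 fails, a highly oscillating function loses little $L^2$ energy under the transition operator. It is then almost invariant under most steps of the scheme, and hence under their commutators. Condition (B) forces arbitrarily long brackets to span. Long commutators of moderately small moves therefore give displacements of any polynomial size in a spanning set of directions. An oscillating function cannot be almost invariant under displacements comparable to its wavelength.

Passing $L^2$ almost-invariance to commutators goes back to Hörmander [Hö]. For compact groups, commutators underlie the Solovay–Kitaev argument and the estimates of Dolgopyat [Do] and Varjú [Va]. Smoothing by non-commutativity also drives the path swaps of [DH, Ho, BB]. Here there is no finite-dimensional group, and the drift must be extracted from typical noise sequences. Theorem 3 also uses the expansion method of [TT].

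## 2. Four lemmas

Let $\nu_n$ be $\nu$ conditioned on $\varepsilon Z\le\eta_n$. Write $P_n,E_n$ for probability and expectation with i.i.d. noise of law $\nu_n$. This is the same as conditioning on $G_n$. Throughout, $n$ is large. Since $E[Z^2;\varepsilon Z>\eta_n]\le\eta_n^4$,
$$E_n\xi=o(\varepsilon),\qquad E_n\xi\xi^{\mathsf T}\to I,\qquad E_n(\varepsilon Z)^q\le C\varepsilon^2\quad(q\ge2).\tag{2.1}$$

**Lemma 1 (long brackets span).** *Under (B), for every $L$ the brackets of length at least $L$ span $\mathbb R^d$ at $x_0$.*

*Proof.* Let $\mathfrak g_L$ be the linear span of these brackets. Let $\mathfrak h\subset\mathfrak g$ be the subalgebra of fields vanishing at $x_0$. Condition (B) gives $\mathfrak g=\mathfrak h+\mathfrak g_2$. If $\mathfrak g=\mathfrak h+\mathfrak g_L$, then
$$\mathfrak g_2=[\mathfrak h+\mathfrak g_L,\mathfrak h+\mathfrak g_L]\subset\mathfrak h+\mathfrak g_{L+1}.$$
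Hence $\mathfrak g=\mathfrak h+\mathfrak g_{L+1}$, and the lemma follows by induction. ∎

For $\kappa\in C_c^\infty$, the maps $\tilde\Phi_\omega=\mathrm{id}+\kappa(\Phi_\omega-\mathrm{id})$ again form a scheme, the *cut-off scheme*.

**Lemma 2 (moments).** *Let $\Psi$ be a composition of at most $n$ independent steps, each taken from the original or the cut-off scheme in a deterministic order. For all $\alpha\ne0$, $q\ge1$ and $x$,*
$$E_n|\Psi(x)|^q\le C_q(1+|x|)^q,\qquad E_n|\partial^\alpha\Psi(x)|^q+E_n|D\Psi(x)^{-1}|^q\le C_{\alpha,q}.$$

*Proof.* Take $q$ even. Suppose that $y$ and $H$ are deterministic, $|\Delta|\le\varepsilon ZH$ and $|E_n\Delta|\le\varepsilon^2H$. Taylor's formula, (2.1) and Young's inequality give
$$E_n|y+\Delta|^q\le|y|^q+C\varepsilon^2(|y|^q+H^q).$$
Apply this conditionally on the past to each step of the partial compositions $\Psi_k$, and use Gronwall's lemma.

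For $y=\Psi_k(x)$, take $H=C(1+|y|)$. For $y=\partial^\alpha\Psi_k(x)$, the increment is $\partial^\alpha[(\Phi-\mathrm{id})\circ\Psi_k](x)$. By the chain rule we may take $H$ to be $C|y|$ plus a polynomial in the norms of the derivatives of $\Psi_k$ of orders $1,\dots,|\alpha|-1$. Now induct on $|\alpha|$.

Finally, $J=D\Phi-I$ satisfies $|J|\le C\varepsilon Z\le1/2$, so $(I+J)^{-1}=I-J+O(\varepsilon^2Z^2)$. For $y=D\Psi_k(x)^{-1}$ we may therefore take $H=C|y|$. ∎

In the rest of this section, maps depend on $n$ and equal the identity outside a fixed ball. For maps and vector fields, **the symbols $O(\cdot)$ and $o(\cdot)$ refer to every $C^M$ norm**. Limits may be taken along a subsequence.

**Lemma 3 (maps near the identity).** *Let $t,t'\to0$, and let $F=\mathrm{id}+u$, $F'=\mathrm{id}+u'$ with $u=O(t)$, $u'=O(t')$.*

1. *$F\circ F'=\mathrm{id}+u+u'+O(tt')$ and $F^{-1}=\mathrm{id}-u+O(t^2)$.*
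2. *The commutator $\{F,F'\}:=(F\circ F')^{-1}\circ F'\circ F$ equals $\mathrm{id}+[u,u']+o(tt')$.*
3. *If $F_i=\mathrm{id}+u_i$ with $u_i=O(t)$ uniformly in $i\le J$, and $Jt\to0$, then $F_1\circ\dots\circ F_J=\mathrm{id}+\sum u_i+O(J^2t^2)$.*

*Proof.* Part 1 follows from Taylor's formula and the inverse function theorem.

For part 2, Taylor's formula gives
$$\Delta:=F'\circ F-F\circ F'=(u'\circ F-u')-(u\circ F'-u)=[u,u']+O(tt'(t+t')).$$
With $H=(F\circ F')^{-1}=\mathrm{id}+o(1)$, we get
$$\{F,F'\}-\mathrm{id}=\int_0^1DH(F\circ F'+\theta\Delta)\,\Delta\,d\theta=\Delta+o(tt').$$

For part 3, compose one map at a time on the left. Use $\|u_i\circ(\mathrm{id}+y)-u_i\|_{C^M}\le C_Mt\|y\|_{C^M}$, which holds for $\|y\|_{C^M}\le1$. ∎

For a word $\mathbf w=(\omega_1,\dots,\omega_\ell)$, write $\Phi_{\mathbf w}=\Phi_{\omega_\ell}\circ\dots\circ\Phi_{\omega_1}$.

**Lemma 4 (extracting the drift).** *Suppose that $\sigma$ and $R$ vanish for $x$ outside a fixed ball. Let $\rho\to0$, $\rho/\varepsilon\to\infty$ and $\ell=\lceil\rho^2/\varepsilon^2\rceil$. Let $\mathcal W_n\subset\Omega^\ell$ satisfy $P_n(\mathcal W_n)\to1$. Then there are words $\mathbf w\in\mathcal W_n$ and vectors $S\in\mathbb R^m$ with*
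$$|S|=o(\rho),\qquad\Phi_{\mathbf w}=\mathrm{id}+\sigma S+\rho^2V_0+o(\rho^2).$$

*Proof.* Since $\ell\le n$, the measures $\nu_n^{\otimes\ell}$ and $\nu^{\otimes\ell}$ are $o(1)$ apart in total variation. We work under $\nu^{\otimes\ell}$ and set $R(\varepsilon,\cdot,\omega)=0$ when $\varepsilon Z>\eta_n$. This changes the composition only with probability $o(1)$.

Fix an integer $M>d/2$, and let $\|\cdot\|$ be the norm of the Sobolev space $H^M$ on the ball. This space is an algebra. Taylor's formula and the standard composition estimate in $H^M$ give, for $\|y\|\le1$,
$$\begin{aligned}\|f\circ(\mathrm{id}+y)-f\|&\le C\|f\|_{C^{M+1}}\|y\|,\\ \|f\circ(\mathrm{id}+y)-f-Df\,y\|&\le C\|f\|_{C^{M+2}}\|y\|^2.\end{aligned}\tag{2.2}$$
Let $\mathrm{id}+y_k$ be the composition of the first $k$ steps. Then
$$y_k=\varepsilon\sum_{l<k}\sigma(\mathrm{id}+y_l)\,\xi_{l+1}+\varepsilon^2\sum_{l<k}R(\varepsilon,\mathrm{id}+y_l,\omega_{l+1}).\tag{2.3}$$

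We use the following consequence of Doob's inequality in Hilbert space and stopping. If $(f_l)$ is adapted and $\max_{l<\ell}\|f_l\|=O_P(t)$, then
$$\max_{k\le\ell}\Big\|\varepsilon\sum_{l<k}f_l\,\xi^j_{l+1}\Big\|=O_P(t\rho).\tag{2.4}$$

Stop (2.3) when $\|y_k\|$ first exceeds 1. Up to that time, the second sum has norm at most $C\varepsilon^2\sum_{l\le\ell}Z(\omega_l)^2=O_P(\rho^2)$. By (2.4), stopping has probability $o(1)$ and $\max_k\|y_k\|=O_P(\rho)$.

Put $S_k=\varepsilon\sum_{l\le k}\xi_l$. Then (2.2)–(2.4) give $y_k=\sigma S_k+O_P(\rho^2)$ uniformly in $k$. Hence, again uniformly,
$$V_j(\mathrm{id}+y_k)=V_j+\sum_iS_k^i\,DV_j\,V_i+O_P(\rho^2).$$
Also, when $\varepsilon Z\le\eta_n$ and $\|y_l\|\le 1$,
$$\|R(\varepsilon,\mathrm{id}+y_l,\omega)-R(0,\cdot,\omega)\|\le C(\eta_n+\|y_l\|)Z^2.$$
Insert these estimates in (2.3), and apply (2.4) and the law of large numbers in $H^M$. This yields
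$$y_\ell=\sigma S_\ell+\sum_{i,j}\mathbb S^{ij}DV_j\,V_i+\rho^2b+o_P(\rho^2),\qquad\mathbb S^{ij}=\varepsilon\sum_{l<\ell}S_l^i\,\xi^j_{l+1}.\tag{2.5}$$

By Donsker's theorem and convergence of stochastic integrals [KP, Theorem 2.2], the pair $(S_\ell/\rho,\mathbb S/\rho^2)$ converges in law to $\big(W_1,(\int_0^1W^i\,dW^j)_{ij}\big)$. The support theorem [SV1], with the zero control, shows that $(0,-\frac12I)$ lies in the support of this limit.

Fix $\delta>0$. With probability bounded below, we thus have $|S_\ell|<\delta\rho$, $|\mathbb S+\frac12\rho^2I|<\delta\rho^2$, and a remainder in (2.5) of norm less than $\delta\rho^2$. For large $n$, some word of $\mathcal W_n$ with no modified step has these properties. Let $\delta\to0$ and $M\to\infty$ by a diagonal argument. Sobolev embedding and the formula $V_0=b-\frac12\sum_iDV_i\,V_i$ finish the proof. ∎

## 3. Proof of Theorem 1

Put $\varphi_n(\lambda)=E_ne^{i\lambda\cdot X_n}$. If the theorem fails, there are $N$ and a sequence of pairs $(n,\lambda)$ with
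$$\Lambda:=|\lambda|\to\infty,\qquad\Lambda\le n^K,\qquad|\varphi_n(\lambda)|\ge\Lambda^{-N}.\tag{3.1}$$
In particular $n\to\infty$. We work along this sequence. A quantity is *negligible* if it is $O(\Lambda^{-A})$ for every $A$. From now on $\|\cdot\|$ is the $L^2(\mathbb R^d)$ norm.

### Step 1. Parameters

A formal bracket $\beta$ is a letter in $\{0,\dots,m\}$ or a pair $[\beta',\beta'']$ of formal brackets. It defines a vector field $V_\beta$. Its weight $|\beta|$ is its number of letters, with each $0$ counted twice.

Choose $\beta_1,\dots,\beta_d$, none equal to the single letter $0$, such that the $V_{\beta_a}(x_0)$ form a basis. Under (B), Lemma 1 lets us require $|\beta_a|>8K$ for all $a$. Fix $0<\gamma\le1/(3\max_a|\beta_a|)$. If only (H) is assumed, require also that $K(1+\gamma)<1/2$. Set
$$s=\Lambda^{-1-\gamma},\qquad\rho_a=s^{1/|\beta_a|},\qquad\ell_a=\lceil\rho_a^2/\varepsilon^2\rceil,\qquad n_1=\lfloor n\Lambda^{-\gamma}\rfloor.$$
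Under (B) we have $\rho_a^2\ge n^{-4K/|\beta_a|}$. In the other case we have $s\ge n^{-K(1+\gamma)}$. In both cases,
$$\rho_a\le\Lambda^{-3\gamma},\qquad\varepsilon=o(\rho_a),\qquad\varepsilon=o(\rho_a^2)\ \text{ if }|\beta_a|\ge2.\tag{3.2}$$
It follows that $\ell_a\to\infty$ and $\ell_a/n_1=O(\Lambda^{-5\gamma})$.

### Step 2. Localization

Let $U_j$ be the ball of radius $jr$ about $x_0$. Choose $r$ so that the $V_{\beta_a}$ are linearly independent on $\overline{U_4}$. Take cut-off functions with values in $[0,1]$: a function $\kappa\in C_c^\infty(U_5)$ equal to 1 near $\overline{U_4}$, and $\chi\in C_c^\infty(U_2)$ equal to 1 on $U_1$. Tildes refer to the scheme cut off by $\kappa$. Thus $\tilde V_\beta=V_\beta$ on $U_4$.

Let $\Psi'$ be a composition of $n-n_1$ original steps. For $k<n_1$ define
$$g_0(x)=\chi(x)\,E_ne^{i\lambda\cdot\Psi'(x)},\qquad g_{k+1}=E_n[g_k\circ\tilde\Phi_\omega].$$
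All $g_k$ are supported in $U_5$ and bounded by 1. We claim that for every $M$, uniformly in $k\le n_1$,
$$\|g_k\|_{C^M}\le C_M\Lambda^M,\qquad\|g_k\|_{H^{-M}}\le C_M\Lambda^{-M}.\tag{3.3}$$

Indeed, $g_k=E_n[(\chi\circ\tilde\Psi)e^{i\lambda\cdot\Psi}]$, where $\tilde\Psi$ consists of $k$ cut-off steps independent of $\Psi'$, and $\Psi=\Psi'\circ\tilde\Psi$. The first bound follows from Lemma 2.

For the second, the vector field $v=(D\Psi)^{-1}\lambda/\Lambda$ satisfies $v\cdot\nabla e^{i\lambda\cdot\Psi}=i\Lambda e^{i\lambda\cdot\Psi}$. Integrating by parts $M$ times against a test function $f$ gives
$$\Big|\int g_kf\Big|\le\Lambda^{-M}\sum_{|\alpha|\le M}\int_{U_5}E_n|c_\alpha|\,|\partial^\alpha f|,$$
where the $c_\alpha$ are polynomials in $v$, $\chi\circ\tilde\Psi$ and their derivatives. Lemma 2 bounds $E_n|c_\alpha|$, which proves (3.3).

Next, an increment $\Delta$ of the cut-off chain satisfies $|\Delta|\le C\eta_n$ and $|E_n\Delta|+E_n|\Delta|^2\le C\varepsilon^2$. For $\theta\ge1$, each coordinate therefore satisfies
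$$E_ne^{\pm\theta\Delta^i}\le\exp(C\varepsilon^2\theta^2e^{C\theta\eta_n}).$$
By the maximal inequality for supermartingales, the probability that the chain moves a distance $r$ within $n_1$ steps is at most
$$2d\exp\big(-\theta r/\sqrt d+C\Lambda^{-\gamma}\theta^2e^{C\theta\eta_n}\big).$$
Take $\theta=A\log\Lambda$, with $A$ arbitrary and fixed. Since $\eta_n\to0$, the second term in the exponent tends to zero. So this probability is negligible, uniformly in the starting point.

This has two consequences. First, $g_k$ is uniformly negligible outside $U_3$. Interpolating with the $C^2$ bound in (3.3), we find that
$$\|\nabla g_k\|_{L^2(\mathbb R^d\setminus U_4)}\text{ is negligible, uniformly in }k\le n_1.\tag{3.4}$$
Second, the two chains agree while they stay in $U_1$, so $g_{n_1}(x_0)-\varphi_n(\lambda)$ is negligible. By (3.1) and the $C^1$ bound in (3.3), there is a constant $N'$ with
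$$\|g_{n_1}\|\ge\Lambda^{-N'}.\tag{3.5}$$

### Step 3. A time at which little energy is lost

Uniformly in $y$,
$$\det D(\tilde\Phi_\omega^{-1})(y)=1-\varepsilon\operatorname{div}(\tilde\sigma\xi)(y)+O(\varepsilon^2Z^2).$$
A change of variables and (2.1) give $E_n\|f\circ\tilde\Phi_\omega\|^2\le e^{C_0\varepsilon^2}\|f\|^2$ for all $f\in L^2$. Hence $\mathcal E_k=e^{-C_0\varepsilon^2k}\|g_k\|^2$ is non-increasing. Put $\delta_k=\log(\mathcal E_k/\mathcal E_{k+1})\ge0$. By (3.5),
$$\sum_{k<n_1}\delta_k\le C\log\Lambda.$$

For a random word $\mathbf w$ of length $\ell$, the function $g_{k+\ell}$ is the mean of $g_k\circ\tilde\Phi_{\mathbf w}$. The variance identity gives
$$E_n\|g_k\circ\tilde\Phi_{\mathbf w}-g_{k+\ell}\|^2\le C(\mathcal E_k-\mathcal E_{k+\ell})\le C\mathcal E_k(\delta_k+\dots+\delta_{k+\ell-1}).\tag{3.6}$$

Replacing brackets by group commutators turns each $\beta_a$ into a group word. Let $L$ bound the lengths of these words; it does not depend on $n$. Averaging over $k_*\in[n_1/3,2n_1/3]$, we find $k_*$ such that
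$$\sum_{a=1}^d\Big(\sum_{|j|\le L}\delta_{k_*+j\ell_a}+\frac1{\ell_a}\sum_{|i|\le L\ell_a}\delta_{k_*+i}\Big)\le\frac{C\log\Lambda}{n_1}\le C\varepsilon^2\Lambda^\gamma\log\Lambda.\tag{3.7}$$
Put $h=g_{k_*}$. Then $\|h\|\ge c\Lambda^{-N'}$. Since $\ell_a\log\Lambda/n_1\to0$, we also have $\mathcal E_k\le2\|h\|^2$ whenever $|k-k_*|\le L\ell_a$.

### Step 4. Almost invariance along brackets

Fix $a$. Write $\rho=\rho_a$, $\ell=\ell_a$, and $h_j=g_{k_*+j\ell}$ for $|j|\le L$. Write $f\approx f'$ if $\|f-f'\|\le C\rho\Lambda^\gamma\|h\|$.

All maps composed below are $C^1$-close to the identity. Composing on the right with any of them at most doubles $L^2$ norms.

By (3.6), (3.7) and Markov's inequality, each of the following holds with $P_n$-probability tending to one:
$$\|h_j\circ\tilde\Phi_\omega-g_{k_*+j\ell+1}\|\le\varepsilon\Lambda^\gamma\|h\|\quad\text{for all }|j|\le L,\tag{3.8}$$
$$\|h_j\circ\tilde\Phi_{\mathbf w}-h_{j+1}\|\le\rho\Lambda^\gamma\|h\|\quad\text{for all }-L\le j<L.\tag{3.9}$$
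Here $\omega\in\Omega$ and $\mathbf w\in\Omega^\ell$. The same $\omega$, or the same $\mathbf w$, works for all $j$.

*Moves along the noise fields.* The support of $\xi$ contains $m+1$ affinely independent points. Take small balls $O_0,\dots,O_m$ about them, and a constant $C$ such that each event $\{\xi\in O_i,\ Z\le C\}$ has positive probability. For large $n$, the $i$th event contains a point $\omega^i$ satisfying (3.8). The vectors $v_i=\xi(\omega^i)-\xi(\omega^0)$, $1\le i\le m$, form a bounded and uniformly nondegenerate basis of $\mathbb R^m$.

Put $\Gamma_i=\tilde\Phi_{\omega^i}\circ\tilde\Phi_{\omega^0}^{-1}$. Lemma 3 and (3.8) give
$$\Gamma_i^{\pm1}=\mathrm{id}\pm\varepsilon\tilde\sigma v_i+O(\varepsilon^2),\qquad\|h_j\circ\Gamma_i^{\pm1}-h_j\|\le C\varepsilon\Lambda^\gamma\|h\|.$$
Given $z\in\mathbb R^m$ with $|z|\le\rho$, choose integers $t_i$ with $|t_i|\le C|z|/\varepsilon$ and $|z-\varepsilon\sum t_iv_i|\le C\varepsilon$. Put $\Theta_z=\Gamma_1^{t_1}\circ\dots\circ\Gamma_m^{t_m}$. Lemma 3(3) applies to this composition and to all its partial compositions. Telescoping over its $O(\rho/\varepsilon)$ factors, we obtain
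$$\Theta_z=\mathrm{id}+\tilde\sigma z+O(\varepsilon+|z|^2),\qquad h_j\circ\Theta_z\approx h_j.\tag{3.10}$$
Let $F_i$ be $\Theta_z$ with $z$ equal to $\rho$ times the $i$th coordinate vector. By (3.2),
$$F_i=\mathrm{id}+\rho\tilde V_i+o(\rho),\qquad h_j\circ F_i^{\pm1}\approx h_j\qquad(1\le i\le m).\tag{3.11}$$

*A move along the drift.* This is needed only if $|\beta_a|\ge2$, and then $\varepsilon=o(\rho^2)$. Lemma 4 provides a word $\mathbf w$ satisfying (3.9) such that
$$\tilde\Phi_{\mathbf w}=\mathrm{id}+\tilde\sigma S+\rho^2\tilde V_0+o(\rho^2),\qquad |S|=o(\rho).$$
Put $F_0=\Theta_{-S}\circ\tilde\Phi_{\mathbf w}$. The terms $\pm\tilde\sigma S$ cancel. By (3.9), (3.10) and Lemma 3(1),
$$F_0=\mathrm{id}+\rho^2\tilde V_0+o(\rho^2),\qquad h_j\circ F_0\approx h_{j+1},\qquad h_{j+1}\circ F_0^{-1}\approx h_j.\tag{3.12}$$

*Commutators.* Define recursively $F_{[\beta,\beta']}=\{F_\beta,F_{\beta'}\}$. By Lemma 3(2) and induction,
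$$F_\beta=\mathrm{id}+\rho^{|\beta|}\tilde V_\beta+o(\rho^{|\beta|}).$$
The map $F_{\beta_a}$ is a composition of at most $L$ maps $F_i^{\pm1}$. Since $\beta_a$ is not the letter $0$, the maps $F_0$ and $F_0^{-1}$ occur equally often in it.

Apply (3.11) and (3.12) to $h_0\circ F_{\beta_a}$, one factor at a time from the left. The index $j$ stays in $[-L,L]$ and ends at $0$. Therefore $h\circ F_{\beta_a}\approx h$. Since $\rho^{|\beta_a|}=s$ and $\rho\le\Lambda^{-3\gamma}$, we have proved that for every $a$,
$$F_{\beta_a}=\mathrm{id}+s\tilde V_{\beta_a}+o(s),\qquad\|h\circ F_{\beta_a}-h\|\le C\Lambda^{-2\gamma}\|h\|.\tag{3.13}$$

### Step 5. Contradiction

If $u=O(s)$, Taylor's formula and a change of variables give
$$\|h\circ(\mathrm{id}+u)-h-u\cdot\nabla h\|\le Cs^2\|\nabla^2h\|.$$
Hence (3.13) implies
$$s\|\tilde V_{\beta_a}\cdot\nabla h\|\le C\Lambda^{-2\gamma}\|h\|+o(s)\|\nabla h\|+Cs^2\|\nabla^2h\|.$$
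Sum over $a$. The fields $\tilde V_{\beta_a}$ form a basis on $\overline{U_4}$, and (3.4) controls $\nabla h$ elsewhere. Negligible terms can be absorbed because $\|h\|\ge c\Lambda^{-N'}$. We get
$$s\|\nabla h\|\le C\Lambda^{-2\gamma}\|h\|+Cs^2\|\nabla^2h\|.\tag{3.14}$$

On the other hand, (3.3) gives $\|h\|_{H^{\pm M}}\le C_M\Lambda^{\pm M}$ for all $M$. So the part of $h$ with frequencies of modulus outside $[\Lambda^{1-\gamma/4},\Lambda^{1+\gamma/4}]$ has negligible $H^2$ norm. Using the lower bound on $\|h\|$ again,
$$\|\nabla h\|\ge\tfrac12\Lambda^{1-\gamma/4}\|h\|,\qquad\|\nabla^2h\|\le2\Lambda^{2+\gamma/2}\|h\|.$$
With $s=\Lambda^{-1-\gamma}$, inequality (3.14) becomes
$$\Lambda^{-5\gamma/4}\le C(\Lambda^{-2\gamma}+\Lambda^{-3\gamma/2}).$$
This is false for large $\Lambda$, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Let $\Delta=\Phi_\omega(x)-x$ under $\nu_n$. By (2.1) and the bounds on $R$, locally uniformly in $x$,
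$$\varepsilon^{-2}E_n\Delta\to b(x),\qquad\varepsilon^{-2}E_n\Delta\Delta^{\mathsf T}\to\sigma\sigma^{\mathsf T}(x),\qquad|\Delta|\le C\eta_n\to0.$$
The limiting equation has Lipschitz coefficients. The diffusion approximation theorem [SV2, Theorem 11.2.3] therefore shows that $X_n$ under $P_n$ converges in law to $Y_T$.

Choose an admissible $K'>K$ and put $t=n^{-K'}$. Let $\zeta$ be independent of the chain, with a Schwartz density whose characteristic function $\varphi_\zeta$ is supported in the unit ball. Let $\pi_n$ be the density of $X_n+t\zeta$ under $P_n$.

The Fourier transform of $\pi_n$ is $\varphi_n(\lambda)\varphi_\zeta(t\lambda)$. It converges pointwise to that of $p$, and by Theorem 1 it is bounded by $C(1+|\lambda|)^{-d-1}$. Hence $\pi_n\to p$ uniformly, and $p$ is bounded and uniformly continuous.

For $\theta>0$, let $A^\theta$ be the $\theta$-neighbourhood of $A$, and let $A^{-\theta}$ be the set of points at distance more than $\theta$ from $A^c$. Then
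$$\int_{y+r_nA^{-\theta}}\pi_n-e_n\le P_n(X_n\in y+r_nA)\le\int_{y+r_nA^\theta}\pi_n+e_n,$$
where $e_n=P(t|\zeta|\ge\theta r_n)=O(n^{-\infty})$. Divide by $r_n^d$, let $n\to\infty$, and then let $\theta\to0$. Since $P(G_n)\to1$, the first assertion follows. If $Z$ has all moments, then $P(G_n^c)=o(r_n^d)$, which gives the second. ∎

## 5. Proof of Theorem 3

Here $Z$ has all moments, so we may work under $P_n$ at a cost $O(n^{-\infty})$.

### Step 1. Smooth test functions

This step follows the method of [TT]. Put $\|f\|_{M,q}=\max_{|\alpha|\le M}\sup_x(1+|x|)^{-q}|\partial^\alpha f(x)|$ and $Qf=E_n[f\circ\Phi_\omega]$.

For $\varepsilon Z\le1$ we have $|\partial_\varepsilon^i\Phi_\omega(x)|\le C_iZ^i(1+|x|)$. Expand $f\circ\Phi_\omega$ in $\varepsilon$. Replacing $\nu_n$ by $\nu$ in the Taylor coefficients produces errors smaller than every power of $\varepsilon$. Hence
$$Qf=f+\varepsilon^2\mathcal Lf+\sum_{i=3}^{N+1}\varepsilon^i\mathcal L_if+O\big(\varepsilon^{N+2}(1+|x|)^{q+N+2}\|f\|_{N+2,q}\big)\tag{5.1}$$
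pointwise in $x$. Here $\mathcal L$ is the generator of $Y$. The $\mathcal L_i$ are differential operators whose coefficients, with all their derivatives, grow at most polynomially.

Define $u_j(\tau,x)$ recursively through Duhamel's formula by $u_0(0)=f$, $u_j(0)=0$ for $j\ge1$, and
$$(\partial_\tau-\mathcal L)u_j=\sum_{i=3}^{j+2}\mathcal L_iu_{j+2-i}-\sum_{2\le l\le1+j/2}\frac1{l!}\partial_\tau^lu_{j+2-2l}.\tag{5.2}$$
By the standard moment bounds for derivatives of stochastic flows, the semigroup of $Y$ is bounded in each norm $\|\cdot\|_{M,q}$ on $[0,T]$. By induction, every space-time derivative of $u_j$ is bounded by $C(1+|x|)^{q'}\|f\|_{M,q}$ for some $M$ and $q'$. Put $\mathcal A_jf=u_j(T,x_0)$, so that $\mathcal A_0f=Ef(Y_T)$.

Let $u=\sum_{j<N}\varepsilon^ju_j$, with $f\in C_b^\infty$. Equations (5.1) and (5.2), with Taylor's formula in $\tau$, give
$$|u(\tau+\varepsilon^2,x)-Qu(\tau,x)|\le C\varepsilon^{N+2}(1+|x|)^{q'}\|f\|_{C^M}$$
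for some $M=M(N)$. Telescope over the $n=T/\varepsilon^2$ steps and use Lemma 2 to obtain
$$\Big|E_nf(X_n)-\sum_{j<N}\varepsilon^j\mathcal A_jf\Big|\le C\varepsilon^N\|f\|_{C^M}.$$
Set $\hat p_j(\lambda)=\mathcal A_j(x\mapsto e^{i\lambda\cdot x})$. Then
$$\Big|\varphi_n(\lambda)-\sum_{j<N}\varepsilon^j\hat p_j(\lambda)\Big|\le C\varepsilon^N(1+|\lambda|)^{M(N)}.\tag{5.3}$$
The weighted bounds on $\mathcal A_j$ show that $\hat p_j$ is smooth and that each of its derivatives grows at most polynomially.

For the Euler scheme with symmetric noise, $\mathcal L_i=0$ for odd $i$. By (5.2), $\hat p_j=0$ for odd $j$ in that case.

### Step 2. The coefficients are Schwartz functions

This step uses only (H). Fix $j$ and let $M=M(j+1)$. Apply (5.3) with $N=j+1$ and with $l^2n$ steps, for $l=1,\dots,j+1$. The corresponding step parameters are $\varepsilon/l$. Inverting a Vandermonde matrix gives, for $|\lambda|\ge1$,
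$$|\hat p_j(\lambda)|\le C\varepsilon^{-j}\max_l|\varphi_{l^2n}(\lambda)|+C\varepsilon|\lambda|^M.$$
Given $A\ge2$ and large $|\lambda|$, take $n=\lceil|\lambda|^{2(M+A)}\rceil$. The second term is $O(|\lambda|^{-A})$. So is the first, by Theorem 1 with $K=1/4$.

Thus $\hat p_j$ decays faster than every power. By interpolation with the polynomial bounds on its derivatives, all its derivatives do too. So $\hat p_j(\lambda)=\int e^{i\lambda\cdot y}p_j(y)\,dy$ for a Schwartz function $p_j$, and $p_0=p$.

### Step 3. Removing the smoothing

Take admissible exponents $K<K'$, and let $t,\zeta,\pi_n$ be as in Section 4. Put $p^{(N)}=\sum_{j<N}\varepsilon^jp_j$.

Split the Fourier inversion integral for $\pi_n-p^{(N)}$ at $|\lambda|=\varepsilon^{-1/(M(N)+d)}$. On the inner region, use (5.3) and $|\varphi_\zeta(t\lambda)-1|\le Ct|\lambda|$. The outer region contributes $O(n^{-\infty})$, by Theorem 1 and Step 2. Therefore
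$$\|\pi_n-p^{(N)}\|_\infty\le C(\varepsilon^{N-1}+t).$$
For any $\theta>0$, both $\pi_n$ and $|p^{(N)}|$ have integral $O(n^{-\infty})$ over $|y|>n^{\theta/d}$, by Lemma 2 and Step 2. Hence
$$\|\pi_n-p^{(N)}\|_{L^1}\le Cn^\theta(\varepsilon^{N-1}+n^{-K'}).\tag{5.4}$$

Under (B), apply (5.4) with $N+2$ in place of $N$, with $\theta=1/2$, and with $K'$ large. Dropping the last two terms of the expansion gives $\|\pi_n-p^{(N)}\|_{L^1}\le C\varepsilon^N$.

Under (H), apply (5.4) with $N=2$ and $\theta=K'-K$. This gives $\|\pi_n-p\|_{L^1}\le Cn^{-K}$.

Finally, $P(t|\zeta|\ge n^{-K})=O(n^{-\infty})$. So, for $|f|\le1$,
$$\Big|E_nf(X_n)-\int f\pi_n\Big|\le\int\operatorname{osc}_f(y,n^{-K})\,\pi_n(y)\,dy+O(n^{-\infty}).$$
Replace $\pi_n$ by $p^{(N)}$ in both integrals, and use $|p^{(N)}(y)|\le C(1+|y|)^{-d-1}$. This proves the general estimate in (a).

For a convex set and $r\le1$, the $r$-neighbourhood of the boundary meets each unit ball in volume at most $C_dr$. The weighted oscillation integral for its indicator is therefore $O(n^{-K})$. Taking $K\ge N/2$ proves the first estimate in (a). The same argument, with $p$ in place of $p^{(N)}$, proves (b). ∎

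## 6. Proof of Theorem 4

Theorem 2 gives $1\Rightarrow3$. We prove $2\Rightarrow1$ and $3\Rightarrow2$ by contraposition.

**If (B) fails, there is a Brownian factor.** Let $\theta_0\ne0$ be a covector annihilating $[\mathfrak g,\mathfrak g]$ at $x_0$. Put $c(V)=\theta_0(V(x_0))$ for $V\in\mathfrak g$. This linear functional vanishes on brackets.

By (H), there are $E_1,\dots,E_d\in\mathfrak g$ forming a frame near $x_0$. Define an analytic one-form $\theta$ by $\theta(E_j)=c(E_j)$. Then $\theta(x_0)=\theta_0$, so the analytic germs $u_V=\theta(V)-c(V)$, $V\in\mathfrak g$, all vanish at $x_0$.

Write $V=\sum_ja_jE_j$, and apply $\theta$ to the identity
$$[E_i,V]=\sum_j(E_ia_j)E_j+\sum_ja_j[E_i,E_j].$$
Since $c$ vanishes on brackets, we obtain
$$E_iu_V=u_{[E_i,V]}-\sum_ja_ju_{[E_i,E_j]}.$$
So the ideal of germs generated by the $u_V$ is closed under differentiation. All its elements vanish at $x_0$. Hence every $u_V$ has zero Taylor series, and by analyticity $u_V=0$ near $x_0$.

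It follows that $d\theta(E_i,E_j)=-\theta([E_i,E_j])=0$. Thus $\theta=d\psi$ near $x_0$, and $V_i\psi=c(V_i)$ is constant for $0\le i\le m$.

**A Brownian factor contradicts statement 3.** Let $V_i\psi=c_i$ near $x_0$. Every bracket annihilates $\psi$, so (H) forces $c=(c_1,\dots,c_m)\ne0$. Let $\omega=(\omega^{(1)},\dots,\omega^{(m)})$ be uniform on $\{\pm1\}^m$. Let $\xi$ be its image under an orthogonal map chosen so that $c\cdot\xi=|c|\,\omega^{(1)}$.

The time-one flow of the field $\varepsilon\sigma\xi+\varepsilon^2V_0$ has the form $\mathrm{id}+\varepsilon\sigma\xi+\varepsilon^2R^*$, where $R^*$ is smooth and
$$ER^*(0,\cdot,\omega)=V_0+\tfrac12\sum_iDV_i\,V_i=b.$$
Take $R=\kappa R^*+(1-\kappa)b$, where $\kappa\in C_c^\infty$ equals 1 near $x_0$. This defines a scheme for $(b,\sigma)$. On a small ball $U$ about $x_0$, and for small $\varepsilon$, it satisfies exactly
$$\psi(\Phi_\omega(x))=\psi(x)+\varepsilon|c|\,\omega^{(1)}+\varepsilon^2c_0.$$

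If $T$ is small, Doob's inequality shows that the chain stays in $U$ for all $n$ steps with probability at least $1/2$. On this event,
$$\psi(X_n)\in\psi(x_0)+c_0T+\varepsilon|c|\mathbb Z.$$
We may assume that $d\psi\ne0$ on $\overline U$. For $r\le1$, these level sets in $U$ are then covered by $O(\varepsilon^{-1}r^{1-d})$ balls of radius $r$. Therefore
$$\sup_yP(|X_n-y|\le r)\ge c'\varepsilon r^{d-1}.$$
If $r=r_n=o(\varepsilon)$, the right side is not $O(r_n^d)$. ∎
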